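\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand\E{\operatorname{\mathbb E}}
\newcommand\bbR{\mathbb R}
\newcommand\cP{\mathcal P}
\newcommand\cQ{\mathcal Q}
\newcommand\cN{\mathcal N}
\newcommand\cM{\mathcal M}
\newcommand\oi{[0,1]}
\newcommand\gd{\delta}
\newcommand\eps{\varepsilon}
\newcommand\cn[1]{\|#1\|_{\square}}
\newcommand\cnx[2]{\|#1\|_{\square,#2}}
\newcommand\etta{\boldsymbol1}
\newcommand\bw{\mathbf w}
\newcommand\bv{\mathbf v}
\newcommand\ba{\mathbf a}
\newcommand\bb{\mathbf b}
\newcommand\bz{\mathbf z}
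\newcommand\bA{\mathbf A}
\newcommand\hPhi{\widehat\Phi}

\begin{document}
\title[Hereditary subgraph counts: polynomial bounds]
{Hereditary subgraph counts and quasi-random graphs: polynomial bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C80, 05C35, 05D10}

\begin{abstract}
Many characterizations of quasi-random graphs prescribe a linear combination
of subgraph counts in every set of vertices. We prove that all
characterizations of this kind are polynomially equivalent: if such a condition
forces quasi-randomness at all, then an error $\gd$ in the counts gives an
error $O(\gd^c)$ in the edge distribution. The same holds for conditions that
force a generalized quasi-random graph with boundedly many classes, and we show
that the induced counts of an arbitrary graph $F$ form such a condition, with
fewer than $|F|$ classes. We also prove a dichotomy for regular partitions. For
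any hereditary counting condition, either all approximate solutions have
Szemer\'edi partitions of polynomial size, or some exact solutions require
tower size. The main tool turns a multiaffine identity that holds in cut norm
into one that holds pointwise, with polynomial loss.
\end{abstract}

\maketitle

\section{Introduction}\label{Sintro}

A sequence of graphs $(G_n)$ with $|G_n|\to\infty$ is \emph{$p$-quasi-random}
if every set $U$ of vertices spans $\frac p2|U|^2+o(|G_n|^2)$ edges. Since the
work of Thomason \cite{Thomason} and Chung, Graham and Wilson \cite{CGW}, many
conditions have been found to be equivalent to this one. A large group of them
are \emph{hereditary}, meaning that they prescribe subgraph counts in every set
of vertices. Simonovits and S\'os \cite{SS97} proved that it suffices to count
any one graph that has an edge. Versions with induced copies, several sets, or
sets of a given size appear in \cite{SS03,Shapira,SY,Yuster}.

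Janson \cite{Janson} placed these results in a common framework. In the limit,
each of the conditions says that a multiaffine polynomial $\Phi$ in the values
$W(x_i,x_j)$ of a graphon vanishes almost everywhere. He proved, for arbitrary
$\Phi$, that such an identity forces $W$ to be constant unless it has a
non-constant solution with two steps. This determines, in principle, which
hereditary conditions are quasi-random. It gives no estimate for a finite
graph, since the error terms disappear in the limit, and the proofs by the
regularity lemma give tower-type estimates.

Simonovits and S\'os asked for a proof of their theorem without the regularity
lemma. Conlon, Fox and Sudakov \cite{CFS} found one, with polynomial bounds.
He \cite{He} obtained linear bounds under a stronger hypothesis, and Yue
\cite{Yue} recently did so under the original one; see also \cite{RS,LL} for
rooted counts. These results concern the not necessarily induced copies of one
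graph, and their proofs use the special form of the corresponding polynomial.

The purpose of this paper is to prove polynomial bounds in the full generality
of Janson's criterion. \emph{Every hereditary counting condition that forces
quasi-randomness does so with polynomial bounds} (Theorem~\ref{Tqr}). No
monotonicity or non-degeneracy is assumed. The method also applies to
conditions that do not force quasi-randomness. It gives polynomial stability
whenever all solutions have boundedly many steps (Theorem~\ref{Tstep}), which
we show to be the case for the induced counts of every graph
(Theorem~\ref{Tind}). It further shows exactly which hereditary conditions
guarantee regular partitions of polynomial size (Theorem~\ref{Treg}).

The difficulty is that a graph satisfies the identity $\Phi=0$ only on
average. The usual way to obtain numbers that satisfy it is to take the
densities of regular pairs, but in general regular pairs are exponentially
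small \cite{PRR}. We proceed instead in three steps, each with polynomial loss.
\begin{enumerate}
\item By convex duality we construct a second graphon $V$ that satisfies the
identity pointwise, up to a small error (Section~\ref{Smodel}).
\item By interpolation we show that a typical finite sample of $V$ is close to
an exact solution of the algebraic equations, diagonal included
(Section~\ref{Sdiag}). Algebraic information now gives the structure of $V$.
\item We show that the original graphon is close to a constant in cut norm on
every rectangle where $V$ is nearly constant (Section~\ref{Sback}).
\end{enumerate}
The exponents obtained are very small, so the results of \cite{CFS,He,Yue} are
stronger in the cases that they cover. We also do not decide the conjecture of
\cite{SS03} on which graphs force quasi-randomness through their induced counts.

\section{Preliminaries and notation}\label{Snot}

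\subsection{Graphons and the cut norm}
A \emph{graphon} is a symmetric measurable function $W:\Omega^2\to\oi$, where
$(\Omega,\mu)$ is any probability space. Random points of $\Omega$ are
independent with distribution $\mu$. A graph $G$ gives the graphon $W_G$, its
adjacency matrix, on $V(G)$ with the uniform measure. We never change the
underlying space, so a partition for $W_G$ is a partition of the vertices. If
$\cQ=\{S_i\}$ is a partition of $\Omega$, then $W_\cQ$ is obtained by averaging
$W$ over each $S_i\times S_j$.

For a bounded function $f$ on $\Omega^m$, let
\begin{equation*}
 \cn f:=\sup\Bigl\{\Bigl|\int f(x)\prod_{i=1}^m f_i(x_i)\Bigr|:
 |f_1|,\dots,|f_m|\le1\Bigr\}.
\end{equation*}
For $m=2$, we write $\cnx{f}{S\times T}$ for the same norm with respect to the
normalized measures on $S,T\subseteq\Omega$. If $M$ is even and $x_i$, $y_j$
are random points of $S$ and $T$, two applications of H\"older's inequality
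give the standard bound
\begin{equation}\label{box}
 \cnx{f}{S\times T}^{M^2}\le\E\prod_{i,j=1}^M f(x_i,y_j).
\end{equation}

\subsection{Systems and solutions}
Fix $m\ge2$, let $E$ be the set of pairs from $[m]=\{1,\dots,m\}$, and let
$\nu:=|E|$. A real polynomial $\Phi$ in the variables $w_e$, $e\in E$, is
\emph{multiaffine} if it has degree at most one in each variable. For
$J\subseteq E$, we write $\partial_J\Phi$ for its derivative with respect to
the variables in $J$. For $x\in\Omega^m$ and $e=ij$, let $x_e:=(x_i,x_j)$ and
\[
 \Phi_W(x):=\Phi\bigl((W(x_e))_{e\in E}\bigr).
\]
More generally, $\Phi(W_I,V_{E\setminus I})$ is the function on $\Omega^m$
obtained by using $W$ for $e\in I$ and $V$ for $e\notin I$.

A \emph{system} is a finite non-empty set $\cP$ of multiaffine polynomials.
We put
\[
 \Delta(W):=\max_{\Phi\in\cP}\cn{\Phi_W},
\]
and call $W$ a \emph{solution} if $\Delta(W)=0$. A \emph{solution matrix} is a
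symmetric matrix $(v_{ij})_{i,j=1}^k$ with entries in $\oi$ such that
\begin{equation}\label{solmat}
 \Phi\bigl((v_{\tau(s)\tau(s')})_{s<s'}\bigr)=0
 \qquad\text{for all }\Phi\in\cP\text{ and all }\tau:[m]\to[k].
\end{equation}
The map $\tau$ need not be injective, so the diagonal entries matter. Every
step graphon with such a matrix of values is a solution.

\subsection{Subgraph counts}
For $U_1,\dots,U_m\subseteq V(G)$, let $N(\Phi,G;U_1,\dots,U_m)$ be the sum of
$\Phi_{W_G}(x)$ over all sequences of distinct vertices $x_i\in U_i$, and let
$N(\Phi,G;U):=N(\Phi,G;U,\dots,U)$. If $F$ is a graph on $[m]$, then
\[
 \Psi_F:=\prod_{e\in E(F)}w_e
 \qquad\text{and}\qquad
 \Psi^*_F:=\prod_{e\in E(F)}w_e\prod_{e\notin E(F)}(1-w_e)
\]
give the numbers $N(F,G;U)$ and $N^*(F,G;U)$ of labelled copies and labelled
induced copies of $F$ in $U$. Either family is a basis for the multiaffine
polynomials. Up to $O(|G|^{m-1})$, isolated vertices in $F$ contribute powers
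of $|U|$ and disjoint unions contribute products of counts. Hence every
homogeneous polynomial relation between $|U|$ and subgraph counts in $U$ is
covered. Let $\widetilde\Phi$ be the average of $\Phi$ over all permutations
of $[m]$. The following reduction is standard; cf.\ \cite{Shapira,CFS}.

\begin{lemma}\label{Lcount}
Let $G$ have $n$ vertices. The following hold with $C=C(\Phi)$.
\begin{enumerate}
\item If $|N(\Phi,G;U_1,\dots,U_m)|\le\gd n^m$ for all disjoint
$U_1,\dots,U_m$, then $\cn{\Phi_{W_G}}\le C(\gd+1/n)$.
\item If $|N(\Phi,G;U)|\le\gd n^m$ for all $U$, then
$\cn{\widetilde\Phi_{W_G}}\le C(\gd+1/n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Given arbitrary sets $U_i$, colour the vertices at random with $m$ colours
and keep in $U_i$ those of colour $i$. The sets become disjoint, and the
expected count is $m^{-m}$ times the original one. Thus the bound
$m^m\gd n^m$ holds for all sets. Sequences with a repeated vertex contribute
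$O(n^{m-1})$, and the cut norm is attained at functions $f_i$ with values
$\pm1$, which are differences of two indicators.

(ii) For disjoint sets, inclusion--exclusion gives
\[
 m!\,N(\widetilde\Phi,G;U_1,\dots,U_m)
 =\sum_{A\subseteq[m]}(-1)^{m-|A|}N\Bigl(\Phi,G;\bigcup_{i\in A}U_i\Bigr),
\]
and (i) applies.
\end{proof}

\subsection{Conventions and tools}
The letters $C$ and $c$ denote positive constants, with $c\le1$, that may
change from one occurrence to the next. They depend on the system and on other
parameters declared fixed, but never on $W$ or $\Omega$. In the proofs we may
assume that $\gd>0$ is small, since otherwise the estimates are trivial. We
also scale each $\Phi\in\cP$ so that
\begin{equation}\label{norm}
 \sum_{\omega\in\{0,1\}^E}|\Phi(\omega)|\le1.
\end{equation}
To \emph{round to accuracy} $\eta=1/r$ means to divide $\oi$ into $r$ equal
intervals and replace each number by the midpoint of its interval.

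Besides Ramsey's theorem we use three classical results.

\emph{\L ojasiewicz's inequality} \cite[Corollary 2.6.7]{BCR}: if a real
polynomial $f$ has a non-empty zero set $Z$ in $\oi^n$, then
$\operatorname{dist}(a,Z)\le C|f(a)|^c$ on $\oi^n$. Apply this to the sum of
the squares of the expressions in \eqref{solmat}. It follows, for fixed $k$
and provided solution matrices exist, that a symmetric matrix with entries in
$\oi$ satisfying \eqref{solmat} with error $\eta$ is within $C\eta^c$ of a
solution matrix.

\emph{Warren's bound} \cite[Section 6.2]{Mat}: $s\ge n$ real polynomials of
degree at most $D$ in $n$ variables have at most $(CDs/n)^n$ sign patterns in
$\{-,0,+\}^s$.

\emph{The Sauer--Shelah lemma} \cite[Section 10.2]{Mat}: a $0$--$1$ matrix with
$n$ columns and more than $(n+1)^{d-1}$ different rows has $d$ columns on which
all $2^d$ patterns occur.

\section{Hereditary subgraph counts}\label{Sresults}

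By \cite[Appendix A]{Janson}, a multiaffine identity has only constant
solutions if and only if all its $2\times2$ solution matrices are constant.
Our first theorem makes this quantitative.

\begin{theorem}\label{Tqr}
Suppose that the system $\cP$ has a solution matrix, and that all its
$2\times2$ solution matrices are constant. Then there are $C,c>0$ such that
for every graphon $W$ there is a constant solution $p$ with
\[
 \cn{W-p}\le C\Delta(W)^c .
\]
\end{theorem}

In terms of graphs, this reads as follows.

\begin{corollary}\label{Cqr}
Let $0\le p\le1$, and let $a_F$ be real numbers indexed by the graphs on $[m]$.
Suppose that the condition
\[
 \max_{U\subseteq V(G_n)}\Bigl|\sum_F a_FN^*(F,G_n;U)\Bigr|=o(|G_n|^m)
\]
characterizes $p$-quasi-random sequences. Then there are $C,c>0$ with the
following property. If $G$ has $n$ vertices and
$|\sum_Fa_FN^*(F,G;U)|\le\gd n^m$ for all $U$, then
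\[
 \bigl|e(U,U')-p|U||U'|\bigr|\le C(\gd+1/n)^c n^2
 \qquad\text{for all }U,U'\subseteq V(G),
\]
where $e(U,U')$ is the number of adjacent pairs in $U\times U'$. The same holds
for finitely many simultaneous conditions, and for conditions on $m$ sets
$U_1,\dots,U_m$.
\end{corollary}

The converse implication holds with linear bounds, by the counting lemma. Sets
of a given size are treated in Section~\ref{Svar}.

\begin{remark}
The exponent must depend on the system. If
$\Phi=\prod_{i=1}^k(w_{2i-1,2i}-p)$, then $\cn{\Phi_W}=\cn{W-p}^k$.
\end{remark}

Theorem~\ref{Tqr} is the case $q=1$ of a result about the generalized
quasi-random graphs of Lov\'asz and S\'os \cite{LSos}.

\begin{theorem}\label{Tstep}
Suppose that $\cP$ has a solution matrix, and that no solution matrix has more
than $q$ different rows. Then there are $C,c>0$ such that, whenever $\gd>0$ and
$\Delta(W)\le\gd$, there is a step graphon $W^*$ on the same space, with at
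most $q$ steps, that is a solution and satisfies $\cn{W-W^*}\le C\gd^c$.
\end{theorem}

We turn to induced copies of one graph $F$ on $[m]$. Let
$\beta_F(p):=p^{e(F)}(1-p)^{\nu-e(F)}$. The equation $\beta_F(t)=\beta_F(p)$
has at most one root $\bar p\in\oi$ besides $p$, and induced counts cannot
distinguish between the two. Shapira and Yuster \cite{SY} proved that correct
induced counts in all $m$-tuples of sets force quasi-randomness with density
$p$ or $\bar p$. For a single set, Simonovits and S\'os \cite{SS03} proved
this when $F$ is regular, found a counterexample with two classes for the path
$P_3$, and conjectured that $P_3$ and its complement are the only exceptions.
Theorem~\ref{Tqr} gives polynomial bounds in the theorem of Shapira and Yuster,
and in the one-set version for every $F$ and $p$ for which that version is
true. The next result holds without exceptions.

\begin{theorem}\label{Tind}
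Let $F$ be any graph with $m\ge2$ vertices, and let $0<p<1$. There are $C,c>0$
with the following property. Suppose that $G$ has $n$ vertices and
\[
 \bigl|N^*(F,G;U)-\beta_F(p)|U|^m\bigr|\le\gd n^m
 \qquad\text{for all }U\subseteq V(G).
\]
Then $V(G)$ has a partition into at most $m-1$ classes $S_i$, and there is a
solution matrix $(v_{ij})$ of $\widetilde{\Psi^*_F}-\beta_F(p)$, such that
\[
 \bigl|e(U,U')-v_{ij}|U||U'|\bigr|\le C(\gd+1/n)^cn^2
 \qquad\text{for all }U\subseteq S_i,\ U'\subseteq S_j.
\]
\end{theorem}

The bound $m-1$ is attained for $P_3$. Finally, we consider arbitrary systems.
Given $A\subseteq[m]$, call $e\in E$ a \emph{cross pair} if it has exactly one
end in $A$, and an \emph{inner pair} otherwise.

\begin{definition}
A pair $(u,v)\in\oi^2$ is \emph{free} for $\cP$ if, for every $\Phi\in\cP$ and
$A\subseteq[m]$, putting $w_e=u$ inside $A$ and $w_e=v$ inside
$[m]\setminus A$ makes $\Phi$ vanish identically in the cross variables. The
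system is \emph{rigid} if it has no free pair.
\end{definition}

Thus, if $(u,v)$ is free and $\Omega=S\sqcup T$, then every graphon that equals
$u$ on $S^2$ and $v$ on $T^2$ is a solution. The \emph{irregularity} of a
partition $\cQ=\{S_i\}$ is
\[
 \sum_{i,j}\cn{(W-W_\cQ)\etta_{S_i\times S_j}}.
\]
Szemer\'edi's regularity lemma is equivalent to the existence of partitions of
bounded size and small irregularity; see \cite{FL}.

\begin{theorem}\label{Treg}
Let $\cP$ be a system.
\begin{enumerate}
\item If $\cP$ is rigid, there is a constant $C$ such that, for
$0<\eps\le\frac12$, every graphon with $\Delta(W)\le\eps^C$ has a partition
into at most $\eps^{-C}$ parts with irregularity at most $\eps$.
\item If $\cP$ is not rigid, then for every small $\eps>0$ there is a solution
for which the number of parts in any partition with irregularity at most $\eps$
is at least a tower of twos of height $c\eps^{-2}$.
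\end{enumerate}
\end{theorem}

\begin{remark}
The system that forbids induced copies of a bipartite graph, a co-bipartite
graph and a split graph is rigid. In that case (i) is known: it comes from the
regularity lemma for bounded VC-dimension of Alon, Fischer and Newman
\cite{AFN} and Lov\'asz and Szegedy \cite{LSz}, as used by Gishboliner and
Shapira \cite{GS}. There the densities between parts are close to $0$ or $1$,
while Theorem~\ref{Treg} allows arbitrary densities.
\end{remark}

\begin{remark}
Every non-trivial linear relation $\sum_Fa_FN(F,G;U)=0$ between counts of
pairwise non-isomorphic \emph{bipartite} graphs on $[m]$ gives a rigid system.
Indeed, take $F$ with $a_F\ne0$ and $e(F)$ maximal, and let $A$ be one side of
$F$. The monomial $\Psi_F$ occurs in the symmetrized polynomial, and its
coefficient is unaffected by substitutions for the inner variables. Hence a
graph that nearly satisfies any such relation in all vertex sets has regular
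partitions of polynomial size.
\end{remark}

\section{From the cut norm to a pointwise identity}\label{Smodel}

For $I\subseteq E$, a \emph{test function for $I$} is a product
\[
 h(x)=\prod_{i=1}^mf_i(x_i)\prod_{e\notin I}h_e(x_e)
\]
of measurable factors with absolute value at most 1. This section proves the
following theorem.

\begin{theorem}\label{Tmodel}
Let $\cP$ be a system and suppose that $\Delta(W)\le\gd$, where $\gd>0$. There
is a graphon $V$ on the same space such that
\begin{equation}\label{point}
 \|\Phi_V\|_1\le C\gd^c\qquad\text{for all }\Phi\in\cP.
\end{equation}
If $\cP$ is rigid, then moreover
\begin{equation}\label{mixed}
 \Bigl|\int\Phi(W_I,V_{E\setminus I})\,h\Bigr|\le C\gd^c
\end{equation}
for all $\Phi\in\cP$, all $I\subseteq E$ and all test functions $h$ for $I$.
\end{theorem}

We shall replace $W$ on one pair at a time. At first the new values lie on the
projective line rather than in $\oi$, so we use homogeneous coordinates. Let
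$\bw:=(1-W,W)$, and for vectors $\bz_e=(z_e^0,z_e^1)\in\bbR^2$ define the
multilinear form
\[
 \hPhi\bigl((\bz_e)_{e\in E}\bigr)
 :=\sum_{\omega\in\{0,1\}^E}\Phi(\omega)\prod_{e\in E}z_e^{\omega_e}.
\]
Here the superscripts are indices. If $\bz_e=(1-w_e,w_e)$ for all $e$, this
equals $\Phi(w)$. A \emph{direction field} is a function
\[
 \bv=\bigl(\sigma(1-V),V\bigr):\Omega^2\to\bbR^2,
\]
where $V$ is a graphon and $\sigma:\Omega^2\to\{\pm1\}$ is symmetric and
measurable. Every line through the origin contains a vector of this form.

\subsection{One pair}
Let $\cN$ be the set of measurable $A:\Omega^2\to[-1,1]$ such that
$\cn{fA}\le\cn f$ for every bounded measurable $f$. This set is convex, and it
is closed under products, changes of sign and transposition. It contains all
averages of functions $a(x)b(y)$ with $|a|,|b|\le1$.

\begin{lemma}\label{Lone}
For every graphon $W$ and every $\gd>0$ there is a direction field $\bv$ such
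that, for all $\bA\in\cN\times\cN$,
\[
 \cn{\bA\cdot\bw}\le\gd\quad\Longrightarrow\quad
 \|\bA\cdot\bv\|_1\le2\gd^{1/4}.
\]
\end{lemma}

The use of duality below is in the spirit of the proofs of the dense model
theorem in \cite{Gowers,RTTV}.

\begin{proof}
Call $\bA\in\cN\times\cN$ a \emph{relation} if $\cn{\bA\cdot\bw}\le\gd$. Let
$\cM$ be the set of measurable functions $H$ on $\Omega^2$ whose values are
positive semidefinite $2\times2$ matrices of trace 1. We claim that some
$H\in\cM$ satisfies
\begin{equation}\label{minimax}
 \int\bA^{\mathsf T}H\bA\le2\sqrt\gd\qquad\text{for every relation }\bA.
\end{equation}
The set $\cM$ is convex and weakly compact in $L^2$, and the integral is a
continuous linear function of $H$. By compactness and the minimax theorem, it
suffices to satisfy any one finite convex combination of the inequalities
\eqref{minimax}.

So let $\bA_i$ be relations, let $\theta_i\ge0$ have sum 1, and put
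$Q:=\sum_i\theta_i\bA_i\bA_i^{\mathsf T}$. The matrix $Q$ is positive
semidefinite and has entries in $\cN$. Both coordinates of
$Q\bw=\sum_i\theta_i(\bA_i\cdot\bw)\bA_i$ have cut norm at most $\gd$. Now
$\operatorname{adj}(Q)\,Q\bw=(\det Q)\bw$, and the coordinates of $\bw$ have
sum 1. Hence $\det Q$ is a sum of four terms, each the product of an element
of $\cN$ and a coordinate of $Q\bw$. Consequently $\int\det Q\le4\gd$, and
\[
 \min_{H\in\cM}\int\operatorname{tr}(QH)=\int\lambda_{\min}(Q)
 \le\int\sqrt{\det Q}\le2\sqrt\gd .
\]
This proves the claim.

The transpose of a relation is a relation, so we may replace $H(x,y)$ by
$\frac12(H(x,y)+H(y,x))$. Let $\bv$ be an eigenvector of the form
$(\sigma(1-V),V)$ for the largest eigenvalue of $H$, chosen as a Borel function
of $H$. That eigenvalue is at least $\frac12$, and $\bv$ has Euclidean length
at most 1. Therefore $(\bA\cdot\bv)^2\le2\bA^{\mathsf T}H\bA$, and the lemma
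follows from \eqref{minimax} and the Cauchy--Schwarz inequality.
\end{proof}

\subsection{All pairs}
Each replacement increases the error, so successive pairs require different
direction fields. We recover a single field by taking a median.

\begin{lemma}\label{Lall}
If $\Delta(W)\le\gd\le1$, then there is a direction field $\bv$ such that
\begin{equation}\label{mixedv}
 \Bigl|\int\hPhi(\bw_I,\bv_{E\setminus I})\,h\Bigr|\le C\gd^c
\end{equation}
for all $\Phi\in\cP$, all $I\subseteq E$ and all test functions $h$ for $I$.
\end{lemma}

\begin{proof}
Let $L:=8\nu$, $\gd_1:=\gd$ and $\gd_{j+1}:=2\gd_j^{1/4}$. This sequence
increases, and $\gd_{L+1}\le C\gd^c$. For $j\in[L]$, let
$\bv_j=(\sigma_j(1-V_j),V_j)$ be given by Lemma~\ref{Lone} with $\gd_j$.

Suppose that the pairs $e\notin I$ are given \emph{distinct} indices
$j_e\in[L]$, and let $j$ be the largest of them, with $j=0$ if $I=E$. We claim
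that for every test function $h$ for $I$,
\begin{equation}\label{distinct}
 \Bigl|\int\hPhi\bigl(\bw_I,(\bv_{j_e}(x_e))_{e\notin I}\bigr)\,h\Bigr|
 \le\gd_{j+1}.
\end{equation}
We use induction on $|E\setminus I|$; the case $I=E$ is the hypothesis. Assume
for notational convenience that the index $j$ belongs to the pair $12$, and
write $h=h_{12}h'$, where $h'$ is a test function for $I\cup\{12\}$. Put a
variable $\bz\in\bbR^2$ in position $12$ of $\hPhi$, multiply by $h'$, and
integrate over $x_3,\dots,x_m$. The result has the form
$\bA(x_1,x_2)\cdot\bz$. No remaining factor depends on both $x_1$ and $x_2$,
so \eqref{norm} shows that $\bA\in\cN\times\cN$. The induction hypothesis,
applied to the test functions $h'f(x_1)g(x_2)$, gives
$\cn{\bA\cdot\bw}\le\gd_j$. Hence $\|\bA\cdot\bv_j\|_1\le\gd_{j+1}$, which
proves \eqref{distinct}.

At each point of $\Omega^2$, at least $4\nu$ of the signs $\sigma_j$ agree.
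By a fixed rule, choose $4\nu$ such indices and list them as
$i_1,\dots,i_{4\nu}$ so that $V_{i_1}\le\dots\le V_{i_{4\nu}}$ at this point.
Define $\bv:=\bv_{i_{2\nu}}$ there. For every $k\le2\nu$, the vector $\bv$ is
then a convex combination of $\bv_{i_k}$ and $\bv_{i_{k+2\nu}}$. We call the
$2\nu$ disjoint sets $\{i_k,i_{k+2\nu}\}$ the \emph{couples} of the list.

Split $\Omega^m$ according to the lists at the points $x_e$, $e\notin I$.
There are boundedly many pieces, and the indicator of each is a test function
for $I$. On a given piece we can choose one couple for each $e\notin I$ so
that the chosen couples are disjoint, since earlier choices exclude at most
$2(\nu-1)$ of the $2\nu$ candidates. Write each $\bv(x_e)$ as the corresponding
convex combination, with coefficients depending only on $x_e$, and expand by
multilinearity. The integral in \eqref{mixedv} becomes a sum of boundedly many
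integrals of the form \eqref{distinct}.
\end{proof}

\subsection{Rigid systems}
Rigidity is always used through the following lemma.

\begin{lemma}\label{Lramsey}
Suppose that $\cP$ is rigid. There are an even integer $M$ and a number $c_0>0$
with the following property. Let $X$ and $Y$ be disjoint sets of size $M$, and
give the pairs inside $X$ and inside $Y$ arbitrary values in $\oi$. Then there
are $\Phi\in\cP$ and an injection $[m]\to X\cup Y$ such that $|\Phi|\ge c_0$
when the inner pairs have the given values and the cross pairs have suitable
values in $\{0,1\}$.
\end{lemma}

\begin{proof}
Let $g(u,v)$ be the maximum of $|\Phi|$ over $\Phi\in\cP$, $A\subseteq[m]$ and
cross values in $\{0,1\}$, with inner values $u$ and $v$. A multiaffine
polynomial is determined by its values at $0$--$1$ points, so $g$ is positive.
It is also continuous, and hence $g\ge2c_0>0$ on $\oi^2$. If $M$ is large,
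Ramsey's theorem gives $m$-subsets of $X$ and of $Y$ on which the values are
within $c_0/\nu$ of constants $u$ and $v$. The result follows because, by
\eqref{norm}, $\Phi$ is $1$-Lipschitz in each variable.
\end{proof}

\subsection{Removing the signs}

\begin{proof}[Proof of Theorem~\ref{Tmodel}]
Let $\bv=(\sigma(1-V),V)$ be given by Lemma~\ref{Lall}, and let $\gd'$ be the
bound in \eqref{mixedv}. Let $r:=\lfloor(\gd')^{-1/(\nu+2)}\rfloor$ and
$\eta:=1/r$, so that $\gd'\le\eta^{\nu+2}$ and $\eta\le C\gd^c$. Put
$Z:=V(1-V)\etta_{\{\sigma=-1\}}$. We first show that
\begin{equation}\label{freeZ}
 \int\bigl|\Phi(\omega,V_{E\setminus J})\bigr|\prod_{e\in J}Z(x_e)\le C\eta
\end{equation}
for all $\Phi\in\cP$, $J\subseteq E$ and $\omega\in\{0,1\}^J$. The case
$J=\emptyset$ is \eqref{point}.

The \emph{type} of $x\in\Omega^m$ is the family $(\sigma_e,t_e)_{e\in E}$,
where $\sigma_e=\sigma(x_e)$ and $t_e\in(0,1)$ is $V(x_e)$ rounded to accuracy
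$\eta$. The types of probability less than $\eta^{\nu+1}$ have total
probability at most $2^\nu\eta$ and may be ignored. Fix any other type, and let
\[
 E^-:=\{e:\sigma_e=-1\},\qquad
 \ba_e:=(\sigma_e(1-t_e),t_e),\qquad \bb_e:=(1-t_e,t_e).
\]
For $I\subseteq E^-$, let $B_I$ be the event that all pairs $e\notin I$ have
the prescribed $\sigma_e$ and $t_e$. Its indicator is a test function for $I$,
and its probability is at least $\eta^{\nu+1}$. Thus \eqref{mixedv} gives
\begin{equation}\label{cond}
 \bigl|\E\bigl(\hPhi(\bw_I,\ba_{E\setminus I})\mid B_I\bigr)\bigr|\le C\eta .
\end{equation}
For $e\in E^-$ we have $\bw(x_e)=\kappa_e\bb_e+\lambda_e\ba_e$, where
\[
 \kappa_e=\frac{W(x_e)}{2t_e}+\frac{1-W(x_e)}{2(1-t_e)},\qquad
 \lambda_e=\frac{W(x_e)}{2t_e}-\frac{1-W(x_e)}{2(1-t_e)}.
\]
Since $0\le W\le1$, we have $\kappa_e\ge\frac12$ and
$|\lambda_e|\le\kappa_e$. Define the numbers
$\phi_I:=\hPhi(\bb_I,\ba_{E\setminus I})$. The expectation in \eqref{cond} is
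\[
 \sum_{I'\subseteq I}\phi_{I'}
 \E\Bigl(\prod_{e\in I'}\kappa_e\prod_{e\in I\setminus I'}\lambda_e
 \Bigm|B_I\Bigr).
\]
The coefficient of $\phi_I$ is at least $2^{-\nu}$, and no other coefficient
is larger in absolute value. Hence
$|\phi_I|\le C\eta+\sum_{I'\subsetneq I}|\phi_{I'}|$, and induction gives
$|\phi_I|\le C\eta$ for all $I\subseteq E^-$.

For $e\in E^-$ we have $\frac12(\bb_e-\ba_e)=(1-t_e,0)$ and
$\frac12(\bb_e+\ba_e)=(0,t_e)$, while $\ba_e=\bb_e$ for $e\notin E^-$. By
multilinearity, if $J\subseteq E^-$ and $\omega\in\{0,1\}^J$, then
\[
 \bigl|\Phi(\omega,t_{E\setminus J})\bigr|\prod_{e\in J}t_e(1-t_e)
 \le\max_{I\subseteq E^-}|\phi_I|\le C\eta .
\]
If $J\not\subseteq E^-$, the integrand in \eqref{freeZ} vanishes on this type.
This proves \eqref{freeZ}.

Now suppose that $\cP$ is rigid. Take random points
$x_1,\dots,x_M,y_1,\dots,y_M$, and apply Lemma~\ref{Lramsey} with the inner
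values given by $V$. Since $0\le Z\le1$, it shows that
$c_0\prod_{i,j}Z(x_i,y_j)$ is pointwise at most the sum of the integrands in
\eqref{freeZ} over all $\Phi$, all injections and all $\omega$, where $J$ is
the set of cross pairs. By \eqref{box}, $(\int Z)^{M^2}\le C\eta$.

Change the sign of $\bv$ at the points where $\sigma=-1$ and $V<\frac12$. This
preserves \eqref{mixedv}, since the sign can be absorbed into the test
function. The resulting vector differs from $(1-V,V)$ by at most $4Z$ in each
coordinate, and \eqref{mixed} follows.
\end{proof}

\section{Filling in the diagonal}\label{Sdiag}

The estimate \eqref{point} concerns typical points of $\Omega^m$, whereas the
equations \eqref{solmat} allow repeated indices. For exact identities this gap
was bridged by Janson \cite[Appendix A]{Janson} and Petrov \cite{Petrov}. We
need a polynomial version.

\begin{lemma}\label{Ldiag}
Fix $k$, and suppose that $V$ is a graphon with $\|\Phi_V\|_1\le\gd$ for all
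$\Phi\in\cP$. Let $x_1,\dots,x_k$ be random points. With probability at least
$1-C\gd^c$, there is a $k\times k$ solution matrix $(v_{ij})$ such that
$|V(x_i,x_j)-v_{ij}|\le C\gd^c$ for all $i\ne j$.
\end{lemma}

Ramsey's theorem with polynomially many colours would cost too much here. We
use only the first step of its proof, the end-homogeneous sequences of
Erd\H{o}s and Rado \cite{ER}, and replace the final pigeonhole argument by
interpolation. The selection of a geometrically converging subsequence in the
next proof is a familiar device; cf.\ \cite{BM}.

\begin{lemma}\label{Linter}
Let $R:=4^{m^2}$ and $u_1,\dots,u_R\in\oi$. There are $u\in\oi$ and non-empty
sets $L_1,\dots,L_m\subseteq[R]$, with $\max L_s<\min L_{s+1}$, such that
\[
 |P(u)|\le m2^m\max_{a\in L_s}|P(u_a)|
\]
for every $s\in[m]$ and every polynomial $P$ of degree less than $m$.
\end{lemma}

\begin{proof}
Among any $4^n$ real numbers, counted with multiplicity, one can find $n$
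numbers $y_1,\dots,y_n$ and a point $u$ in the convex hull of all of them such
that $|y_{j+1}-u|\le\frac12|y_j-u|$ for $j<n$. This is clear if all the numbers
are equal. Otherwise, let the hull have length $\ell>0$. One of its closed
quarters contains $4^{n-1}$ of the numbers, and induction gives
$y_2,\dots,y_n$ and $u$ in that quarter. Let $y_1$ be an endpoint of the hull
at distance at least $\ell/2$ from the quarter.

Take $n=m^2$, and divide the selected indices into $m$ consecutive groups
$L_s$ of size $m$. If $u_a=u$ for some $a\in L_s$, the inequality is trivial.
Otherwise $|u_a-u_b|\ge\frac12|u-u_b|>0$ for distinct $a,b\in L_s$. The
Lagrange coefficients $\prod_{b\in L_s\setminus\{a\}}(u-u_b)/(u_a-u_b)$ are
then at most $2^{m-1}$ in absolute value.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Ldiag}]
Round $V$ to an accuracy $\eta=1/r$ to be chosen below. Call
$(z_1,\dots,z_n)\in\Omega^n$ \emph{end-homogeneous} if the rounded value of
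$V(z_a,z_b)$, for $a<b$, depends only on $a$. In any probability space this
event has probability at least $\eta^{n^2}$. Indeed, $z_1$ divides the space
into $r$ classes, of measures $\mu_1,\dots,\mu_r$, and by induction and
convexity the conditional probability is at least
$\sum_l\mu_l^{n-1}\eta^{(n-1)^2}\ge\eta^{n^2}$.

It follows by Jensen's inequality that, for any set $B$ of measure $\pi$ in a
product $\Omega\times\Omega'$ of probability spaces, the set
\begin{equation}\label{blow}
 \bigl\{(z_1,\dots,z_R,y):\text{all }(z_a,y)\in B,\
 (z_1,\dots,z_R)\text{ end-homogeneous}\bigr\}
\end{equation}
has measure at least $\pi^R\eta^{R^2}$.

The rounded values $t_{ij}$ of $V(x_i,x_j)$, $i\ne j$, form a symmetric array.
The arrays of probability less than $\eta^{k^2}$ have total probability at most
$\eta$. Fix any other array, and apply the construction \eqref{blow}
successively to each of the $k$ coordinates of the corresponding event. We find
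that random points $z_{i,a}$, $i\in[k]$, $a\in[R]$, have the following two
properties with probability at least $\eta^D$, where $D=D(k,m)$:
\begin{enumerate}
\item $V(z_{i,a},z_{j,b})$ rounds to $t_{ij}$ whenever $i\ne j$;
\item $V(z_{i,a},z_{i,b})$ rounds to a number $u_{i,a}$ that does not depend on
$b$, whenever $a<b$. (The number $u_{i,R}\in\oi$ is arbitrary.)
\end{enumerate}
By Markov's inequality, the probability that $|\Phi_V|>\eta$ for some
$\Phi\in\cP$ and some $m$ of these points with distinct labels is at most
$C\gd/\eta$. Take $r:=\lfloor c_1\gd^{-1/(D+1)}\rfloor$, with the constant
$c_1$ so small that this is less than $\eta^D$. We can then fix points that
satisfy (i) and (ii) and have $|\Phi_V|\le\eta$ for all such choices.

For each $i$, apply Lemma~\ref{Linter} to $(u_{i,a})_a$, obtaining a number
$t_{ii}$ and sets $L_{i,1},\dots,L_{i,m}$. Let $\Phi\in\cP$ and
$\tau:[m]\to[k]$. Form a polynomial $P(y_1,\dots,y_m)$ from $\Phi$ by
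substituting, for $s<s'$,
\[
 w_{ss'}=\begin{cases}
 y_s,&\tau(s)=\tau(s'),\\ t_{\tau(s)\tau(s')},&\tau(s)\ne\tau(s').
 \end{cases}
\]
It has degree less than $m$ in each variable. If $a_s\in L_{\tau(s),s}$ for
all $s$, then the points $z_{\tau(s),a_s}$ show that $|P|\le C\eta$ at
$(u_{\tau(s),a_s})_s$. Applying Lemma~\ref{Linter} in one variable at a time,
we get $|P|\le C\eta$ at $(t_{\tau(s)\tau(s)})_s$.

Thus the completed matrix $(t_{ij})$ satisfies \eqref{solmat} with error
$C\eta$. If $\gd$ is small, compactness shows that solution matrices exist,
and \L ojasiewicz's inequality finishes the proof.
\end{proof}

\section{Back to the cut norm: proof of Theorem \ref{Tstep}}\label{Sback}

So far we have not shown that $V$ resembles $W$. This follows from
\eqref{mixed}, wherever $V$ is nearly constant.

\begin{lemma}\label{Lback}
Suppose that $\cP$ is rigid, and that $W$ and $V$ satisfy \eqref{mixed} with
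right-hand side $\gd$. Let $S,T\subseteq\Omega$ have measure at least
$\beta>0$, let $p\in\oi$, and let $\gamma$ be the average of $|V-p|$ over
$S\times T$. Then
\[
 \cnx{W-p}{S\times T}\le C(\gamma+\gd\beta^{-m})^c ,
\]
where the constants depend only on $\cP$. The sets $S$ and $T$ may overlap.
\end{lemma}

\begin{proof}
We may assume that $\gd':=\gd\beta^{-m}<1$. Let
$r:=\lfloor(\gd')^{-1/(M^2+1)}\rfloor$ and $\eta:=1/r$. Take random points
$x_1,\dots,x_M$ in $S$ and $y_1,\dots,y_M$ in $T$, and put
\[
 \Pi:=\prod_{i,j}\bigl(W(x_i,y_j)-p\bigr),\qquad
 \Sigma:=\sum_{i,j}|V(x_i,y_j)-p|.
\]
Round the values of $V$ on the inner pairs to accuracy $\eta$. This divides
the sample space into at most $r^{M^2}$ events. Let $B$ be one of them.

Apply Lemma~\ref{Lramsey} to the rounded values, and identify $[m]$ with its
image under the injection. By Taylor expansion in the cross variables, there is
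a set $J\subseteq E$ of cross pairs such that $\partial_J\Phi$ has absolute
value at least $2^{-\nu}c_0$ when the inner variables have the rounded values
and the cross variables equal $p$.

Let $h$ be $\etta_B$ times the product of those factors of $\Pi$ that do not
belong to $J$. When the other $2M-m$ points are fixed, $h$ is a test function
for every $I\subseteq J$. Restricting the $m$ remaining variables to $S$ or $T$
and normalizing costs a factor of at most $\beta^{-m}$. Since
\[
 \sum_{I\subseteq J}(-1)^{|J\setminus I|}\Phi(W_I,V_{E\setminus I})
 =(\partial_J\Phi)_V\prod_{e\in J}(W-V)_e,
\]
where the subscript $e$ means evaluation at the pair $e$, the hypothesis gives
\[
 \Bigl|\E\Bigl(h\,(\partial_J\Phi)_V\prod_{e\in J}(W-V)_e\Bigr)\Bigr|
 \le2^\nu\gd'.
\]
Here replace $V$ by $p$ on the cross pairs and by its rounded values on the
inner pairs, and divide by the resulting value of $\partial_J\Phi$. We obtain
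\[
 |\E(\etta_B\Pi)|\le C\gd'+C\E\bigl(\etta_B(\eta+\Sigma)\bigr).
\]
Summing over $B$ gives
$\E\Pi\le C(\gd'r^{M^2}+\eta+\gamma)\le C(\eta+\gamma)$. The lemma follows
from \eqref{box}.
\end{proof}

Give $\Omega$ the pseudometric $\rho(x,x'):=\|V(x,\cdot)-V(x',\cdot)\|_1$.

\begin{lemma}\label{Lcover}
If $k$ balls of radius $\gamma$ cover $\Omega$ up to a set of measure $\gamma$,
then there is a partition $\cQ$ into at most $k$ parts with
$\|V-V_\cQ\|_1\le8\gamma$.
\end{lemma}

\begin{proof}
Assign to each $x$ a nearest centre $\xi(x)$, and let $\cQ$ be the resulting
partition. The function $V(\xi(x),y)$ is within $2\gamma$ of $V$ in $L^1$, and
it is unchanged by averaging over $\cQ$ in the first variable. Averaging is a
contraction in $L^1$, so it moves $V$ by at most $4\gamma$. By symmetry the
same holds for the second variable, and the two errors add.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tstep}]
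The system is rigid, since a free pair would give solution matrices with
arbitrarily many different rows. Let $V$ be given by Theorem~\ref{Tmodel}, and
let $k:=q+1+\binom{q+1}2$. Let $\eta=C\gd^c$ bound the errors in
\eqref{point} and \eqref{mixed}, and both errors in Lemma~\ref{Ldiag} for this
$V$ and $k$. Put $\gamma:=8\eta^{1/k}$.

We claim that $q$ balls of radius $\gamma$ cover $\Omega$ up to measure
$\gamma$. If not, random points $x_0,\dots,x_q$ have pairwise distances at
least $\gamma$ with probability at least $\gamma^q$. Take a further random
point $y_{ij}$ for each $i<j$. If $\rho(x_i,x_j)\ge\gamma$, then
\begin{equation}\label{sep}
 |V(x_i,y_{ij})-V(x_j,y_{ij})|\ge\gamma/2>2\eta
\end{equation}
with probability at least $\gamma/2$. So \eqref{sep} holds for all $i<j$ with
probability at least $(\gamma/2)^k>\eta$. By Lemma~\ref{Ldiag}, some such sample
is within $\eta$ of a solution matrix. The rows of that matrix belonging to
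$x_0,\dots,x_q$ are all different, a contradiction.

Let $\cQ=\{S_i\}$ be given by Lemma~\ref{Lcover}, and let $t_{ij}$ be the
values of $V_\cQ$. Call a part \emph{large} if its measure is at least
$\beta:=\gamma^{1/(2m)}$. Since $\|\Phi_{V_\cQ}\|_1\le\eta+8\nu\gamma$, the
matrix $(t_{ij})$, restricted to the large parts, satisfies \eqref{solmat} with
error $C\gamma\beta^{-m}=C\gamma^{1/2}$. It is therefore within $C\gamma^c$ of
a solution matrix $(v_{ij})$. For large parts $S_i$ and $S_j$, including the
case $i=j$, Lemma~\ref{Lback} gives
\[
 \cnx{W-t_{ij}}{S_i\times S_j}
 \le C(8\gamma\beta^{-2}+\eta\beta^{-m})^c\le C\gamma^c .
\]
The other parts have total measure at most $q\beta$; merge them into one of the
large parts. The step graphon $W^*$ with values $v_{ij}$ is then a solution,
and $\cn{W-W^*}\le2q\beta+C\gamma^c\le C\gd^c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tqr} and Corollary~\ref{Cqr}]
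If all $2\times2$ solution matrices are constant, then so are all solution
matrices, and Theorem~\ref{Tstep} applies with $q=1$. If $\Delta(W)=0$, let
$\gd\to0$ and use the compactness of the set of constant solutions.

For the corollary, let $\Phi$ be the symmetrization of $\sum_Fa_F\Psi_F^*$.
The random graphs $G(n,p)$ satisfy the condition, so $p$ is a solution. Given
a $2\times2$ solution matrix, consider random graphs with two equal classes and
these edge probabilities. By Azuma's inequality and a union bound over the
vertex sets, they almost surely satisfy the condition. They are thus
$p$-quasi-random, so all entries of the matrix equal $p$. Now apply
Lemma~\ref{Lcount}(ii) and Theorem~\ref{Tqr}. For several conditions use a
system, and for $m$ sets omit the symmetrization and use Lemma~\ref{Lcount}(i).
\end{proof}

\section{Regular partitions: proof of Theorem \ref{Treg}}\label{Sreg}

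A matrix $(v_{xy})$ \emph{shatters} the columns $y_1,\dots,y_d$ if there are
thresholds $t_1,\dots,t_d$ such that every subset of $[d]$ equals
$\{j:v_{xy_j}>t_j\}$ for some row $x$. The largest such $d$ is known as the
pseudo-dimension.

\begin{lemma}\label{Ldim}
If $\cP$ is rigid, then there is a number $d$ such that no solution matrix
shatters $d$ columns.
\end{lemma}

\begin{proof}
Suppose not. For each $n$ let $\Gamma_n\subseteq[n]^2$ be a set, to be
specified at the end. There is then a solution matrix with rows
$x_1,\dots,x_n$, columns $y_1,\dots,y_n$ and thresholds $t_j$ such that
$v_{x_iy_j}>t_j$ exactly when $(i,j)\in\Gamma_n$.

Let $\Phi\in\cP$ and $A\subseteq[m]$. Map each element of $A$ to a random
$x_i$ and each other element of $[m]$ to a random $y_j$, independently. For a
set $J$ of cross pairs, let $\pi_n(\Phi,A,J)$ be the probability that
$\partial_J\Phi\ne0$ at the resulting entries. Pass to a subsequence along
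which all these probabilities converge.

Apply Lemma~\ref{Lramsey} to $M$ random rows $x_i$ and $M$ random columns
$y_j$. A non-zero polynomial has a non-zero Taylor coefficient at every point,
so some $\pi_n(\Phi,A,J)$ has a positive limit. For this $\Phi$ and $A$, take
$J$ minimal with a positive limit. Then $J\ne\emptyset$ by \eqref{solmat}.
Choose $e\in J$ and write
\[
 \partial_{J\setminus\{e\}}\Phi=Pw_e+Q,\qquad P=\partial_J\Phi ,
\]
where $P$ and $Q$ do not involve $w_e$. By the minimality of $J$ and Markov's
inequality, we can fix the images of the $m-2$ elements outside $e$ so that the
following holds. When the ends of $e$ are mapped to $x_i$ and $y_j$, the values
$P_{ij}$ and $Q_{ij}$ satisfy $P_{ij}\ne0$ for at least $cn^2$ pairs $(i,j)$,
and $P_{ij}v_{x_iy_j}+Q_{ij}=0$ for all but $o(n^2)$ pairs. Put
\begin{align*}
 R^+&:=\{(i,j):P_{ij}\ne0,\ -Q_{ij}/P_{ij}>t_j\},\\
 R^-&:=\{(i,j):P_{ij}\ne0,\ -Q_{ij}/P_{ij}\le t_j\}.
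\end{align*}
Up to $o(n^2)$ pairs, $R^+$ is contained in $\Gamma_n$ and $R^-$ is disjoint
from it. One of the two sets has at least $cn^2/2$ elements.

On the other hand, $R^+$ and $R^-$ are determined by the signs of $P_{ij}$ and
$Q_{ij}+t_jP_{ij}$. For given $\Phi,A,J,e$, these are $2n^2$ fixed polynomials
of bounded degree in $O(n)$ real variables, namely the thresholds and the
entries that involve one of the $m-2$ fixed indices. By Warren's bound, $R^+$
and $R^-$ belong to a family of $2^{O(n\log n)}$ sets that depends only on $n$
and $\cP$. By Hoeffding's inequality and a union bound, a uniformly random
subset of $[n]^2$ has, with high probability, density between $\frac13$ and
$\frac23$ in every member of this family of size at least $n^{3/2}$. Choosing
$\Gamma_n$ with this property gives a contradiction.
\end{proof}

The passage from bounded dimension to a covering below is Dudley's sampling
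argument \cite{Dudley}.

\begin{proof}[Proof of Theorem~\ref{Treg}]
(i) Let $d$ be as in Lemma~\ref{Ldim}, let $\gamma>0$ be small, and put
\[
 k:=\lceil\gamma^{-2d}\rceil,\qquad n:=\lceil4k/\gamma\rceil,\qquad
 n':=\lceil\gamma^{-3/2}\rceil.
\]
Let $V$ be given by Theorem~\ref{Tmodel}. Let $\eta$ bound the error in
\eqref{mixed}, and both errors in Lemma~\ref{Ldiag} for samples of size
$d+2^d$. If $\Delta(W)\le\gamma^D$ for a sufficiently large constant $D$, then
we may take
\begin{equation}\label{eta}
 \eta\le\gamma\min\bigl(n^{-2^d}(n')^{-d},\,(\gamma/k)^m\bigr).
\end{equation}

We claim that $k$ balls of radius $\gamma$ cover $\Omega$ up to measure
$\gamma$. Suppose not. Take random points $x_1,\dots,x_n$ and
$y_1,\dots,y_{n'}$, and independent uniform thresholds $t_j\in\oi$. Consider the
$0$--$1$ matrix that records whether $V(x_i,y_j)>t_j$.

Go through the $x_i$ in order, and keep a point if it has distance at least
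$\gamma$ from all points kept earlier. Until $k$ points have been kept, each new
point is kept with conditional probability at least $\gamma$. By Markov's
inequality we keep $k$ points with probability at least $\frac34$. Two kept
points give equal rows with probability at most
$(1-\gamma)^{n'}\le\exp(-\gamma^{-1/2})$. So with probability at least
$\frac12$ the matrix has $k>(n'+1)^{d-1}$ different rows. By the Sauer--Shelah
lemma, it then has $d$ columns and $2^d$ rows showing all patterns.

However, a fixed choice of $d$ columns and $2^d$ rows shows all patterns with
probability at most $C\eta$. Indeed, outside an event of that probability, the
sample is within $\eta$ of a solution matrix and none of the relevant entries
is within $\eta$ of its threshold; if all patterns occurred, the solution
matrix would shatter $d$ columns. By \eqref{eta}, the union bound gives
$\frac12\le C\gamma$, which is false for small $\gamma$. This proves the claim.

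Let $\cQ=\{S_i\}$ be given by Lemma~\ref{Lcover}, and let $\gamma_{ij}$ be the
average of $|V-V_\cQ|$ over $S_i\times S_j$. Pairs involving a part of measure
less than $\gamma/k$ contribute at most $2\gamma$ to the irregularity. For the
other pairs, Lemma~\ref{Lback} and \eqref{eta} give
\[
 \cnx{W-W_\cQ}{S_i\times S_j}\le2\cnx{W-V_\cQ}{S_i\times S_j}
 \le C(\gamma_{ij}+\gamma)^c .
\]
Since $\sum\mu(S_i)\mu(S_j)\gamma_{ij}\le8\gamma$, Jensen's inequality shows
that the irregularity is at most $C\gamma^c$. Take $\gamma$ to be a
sufficiently high fixed power of $\eps$.

(ii) Fox and Lov\'asz \cite[Theorem 1.2 and Section 3]{FL} construct a
bipartite graph with edge weights in $\oi$ for which the number of parts in any
partition with irregularity at most $4\eps$ is at least a tower of twos of
height $c\eps^{-2}$. Put the values of a free pair inside its two sides. This
gives a solution $W$. Given a partition with irregularity at most $\eps$ for
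$W$, intersect its parts with the two sides. The number of parts at most
doubles, and the new partition has irregularity at most $4\eps$ for the
bipartite graph.
\end{proof}

\section{Induced subgraph counts}\label{Sind}

Let $F$ be a graph on $[m]$, let $0<p<1$, and let
$\Phi:=\widetilde{\Psi_F^*}-\beta_F(p)$. Then $N(\Phi,G;U)$ differs from
$N^*(F,G;U)-\beta_F(p)|U|^m$ by $O(|G|^{m-1})$. Theorem~\ref{Tind} therefore
follows from Lemma~\ref{Lcount}, Theorem~\ref{Tstep} and the following algebraic
lemma.

\begin{lemma}\label{Lind}
A solution matrix $(v_{xy})$ of $\Phi$ has at most $m-1$ different rows.
\end{lemma}

\begin{proof}
Taking all indices in \eqref{solmat} equal to $x$ gives
$\beta_F(v_{xx})=\beta_F(p)$, and in particular $0<v_{xx}<1$. For an index $x$,
write $u:=v_{xx}$ and define
\[
 M_{ij}(t):=\begin{cases}t/u,&ij\in E(F),\\(1-t)/(1-u),&ij\notin E(F),\end{cases}
\]
together with
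\[
 r_i(t):=\prod_{j\ne i}M_{ij}(t),\qquad
 g_x(t):=\frac1m\sum_{i=1}^m r_i(t).
\]
Taking one index equal to $y$ and the others equal to $x$ gives
$g_x(v_{xy})=1$. The graph $F$ cannot have both an isolated vertex and a vertex
of degree $m-1$, so $g_x(0)=0$ or $g_x(1)=0$. Hence $g_x-1$ is a non-zero
polynomial of degree at most $m-1$, and row $x$ contains at most $m-1$ different
numbers. It remains to show that $v_{xy}=v_{xz}$ implies that rows $y$ and $z$
are equal. This follows from two claims.

\emph{Claim 1. If $v_{yy}=v_{yz}=v_{zz}$, then rows $y$ and $z$ are equal.}
Let $x'$ be any index. In \eqref{solmat}, take one index equal to $x'$, and let
each of the others independently be $y$ with probability $\theta$ and $z$
otherwise. Taking expectations and using that $\Phi$ is multiaffine, we get
\[
 g_y\bigl(\theta v_{x'y}+(1-\theta)v_{x'z}\bigr)=1,\qquad 0\le\theta\le1.
\]
Since $g_y-1$ has finitely many roots, $v_{x'y}=v_{x'z}$.

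\emph{Claim 2. If $v_{xy}=v_{xz}=s$, then $v_{yy}=v_{yz}=v_{zz}$.}
Let $(i,j)$ be a uniformly random pair of distinct vertices of $F$. With
$u=v_{xx}$ as above, put
\[
 \Lambda(t):=\E\Bigl(M_{ij}(t)\prod_{l\ne i,j}M_{il}(s)M_{jl}(s)\Bigr)
 =a\,\frac tu+b\,\frac{1-t}{1-u},
\]
where $a$ comes from the edges $ij$ and $b$ from the non-edges. Taking two
indices in $\{y,z\}$ and the others equal to $x$ shows that $\Lambda=1$ at
$v_{yy}$, $v_{yz}$ and $v_{zz}$. Suppose that these three numbers are not all
equal. Then $\Lambda\equiv1$, so $a=u$ and $b=1-u$. Therefore
\[
 \E\bigl(r_i(s)r_j(s)\bigr)=a\,\frac{s^2}{u^2}+b\,\frac{(1-s)^2}{(1-u)^2}
 =1+\frac{(s-u)^2}{u(1-u)}.
\]
But $\sum_ir_i(s)=m$, and hence $\sum_ir_i(s)^2\ge m$, so
\[
 \E\bigl(r_i(s)r_j(s)\bigr)=\frac{m^2-\sum_ir_i(s)^2}{m(m-1)}\le1 .
\]
Thus $s=u$. Then every $M_{il}(s)$ equals 1, so $u=a=e(F)/\nu$. This is the
unique maximum point of $\beta_F$, and consequently all diagonal entries equal
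$u$. In particular $v_{xx}=v_{xy}=v_{yy}$, and Claim 1 gives
$v_{yz}=v_{xz}=u$. The three numbers are equal after all, a contradiction.
\end{proof}

\section{Further variations and problems}\label{Svar}

Yuster \cite{Yuster} showed that, for the copies of one graph, it suffices to
test sets of one size. This reduction can be made with linear loss for every
$\Phi$. Hence Corollary~\ref{Cqr}, in its one-set form, and Theorem~\ref{Tind}
remain true if only sets of size $\lfloor\alpha n\rfloor$ are tested. The
interpolation argument is of the kind used in \cite{Shapira,CFS}.

\begin{lemma}
Fix $\Phi$ and $0<\alpha<1$, and let $G$ have $n$ vertices. If
$|N(\Phi,G;U)|\le\gd n^m$ whenever $|U|=\lfloor\alpha n\rfloor$, then
$|N(\Phi,G;U)|\le C(\gd+n^{-1/2})n^m$ for all $U$.
\end{lemma}

\begin{proof}
Let $\gd':=\gd+n^{-1/2}$. For $g:V(G)\to\bbR$, let
$P(g):=n^{-m}\sum\Phi_{W_G}(x)\prod_ig(x_i)$, summing over sequences of distinct
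vertices. Suppose that $0\le g\le1$ and that $g$ has mean $\alpha$. Then
$n^mP(g)$ is the expected count in a random set that contains each vertex $x$
independently with probability $g(x)$. Adjusting the size of this set to
$\lfloor\alpha n\rfloor$ involves $O(\sqrt n)$ vertices on average, and each
changes the count by $O(n^{m-1})$. Thus $|P(g)|\le C\gd'$.

Now let $f:=\etta_U-|U|/n$. The homogeneous polynomial $(a,b)\mapsto P(a+bf)$
is $O(\gd')$ for $a=\alpha$ and $|b|\le\min(\alpha,1-\alpha)$. Its coefficients
are therefore $O(\gd')$, and we take $(a,b)=(|U|/n,1)$.
\end{proof}

\begin{problem}
For which systems is every graphon $W$ within $C\Delta(W)^c$ of a solution in
cut norm? Theorem~\ref{Tstep} gives a sufficient condition only.
\end{problem}

\begin{problem}
Does Theorem~\ref{Tqr} extend to edge-coloured graphs, or to hypergraphs? The
removal of signs in Section~\ref{Smodel} uses that a pair has only two states,
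and Section~\ref{Sdiag} uses that an end-homogeneous sequence has one parameter
for each vertex.
\end{problem}

\end{document}
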